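\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Tr{\mathrm{Tr}\,}
\def\Id{\mathrm{Id}}
\def\M{\mathfrak{M}}

\begin{document}

\title{On the undecidability of the multiplicativity problem for quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holevo proved that the class of channels whose maximal output $p$-norm is multiplicative with an arbitrary second channel is closed under complementation. It therefore contains the Hadamard channels along with the entanglement-breaking ones, and further subclasses have been found since. We show that no effective list of sufficient conditions can describe this class: membership is undecidable for every $1<p<\infty$, although it is decidable for $p=\infty$. From a Turing machine we compute a channel which is multiplicative with every partner, for all $p$ at once, if the machine does not halt, and which violates multiplicativity by any prescribed factor if it halts. The channel can be taken arbitrarily close to either of Holevo's two classes.
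\end{abstract}

All Hilbert spaces below are finite dimensional. We write $\M_d$ for the algebra of complex $d\times d$ matrices, $\|\cdot\|_p$ for the Schatten norm, $\|\cdot\|$ for the operator norm, and put $1/p'=1-1/p$. The state $\omega_d=I/d$ has $\|\omega_d\|_p=d^{-1/p'}$. The projection onto $|\Omega_d\rangle=d^{-1/2}\sum_je_j\otimes e_j$ is denoted $\Omega_d$. A completely positive (CP) map is \textit{rational} if its Choi matrix has entries in $\mathbb{Q}(i)$. This matrix is the form in which an algorithm receives or returns the map.

For a CP map $\Phi$ let
\begin{equation*}
\nu_p(\Phi)=\max_\rho\|\Phi(\rho)\|_p,\qquad
\nu_p^*(\Phi)=\sup_{\Psi}\frac{\nu_p(\Phi\otimes\Psi)}{\nu_p(\Psi)},
\end{equation*}
where $\rho$ runs over states and $\Psi$ over nonzero CP maps of all dimensions. The first quantity comes from \cite{AHW}, and the second is modelled on the potential capacities of \cite{WY}. Product inputs give $\nu_p^*\ge\nu_p$. We call $\Phi$ \textit{strongly $p$-multiplicative} if $\nu_p^*(\Phi)=\nu_p(\Phi)$, that is, if
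\begin{equation}
\nu_p(\Phi\otimes\Psi)=\nu_p(\Phi)\nu_p(\Psi)\quad\text{for all CP maps }\Psi. \label{mult}
\end{equation}
When a channel satisfies (\ref{mult}) for all $p$ near $1$, differentiation at $p=1$ gives, for its minimal output entropy,
\begin{equation}
\check H(\Phi\otimes\Psi)=\check H(\Phi)+\check H(\Psi)\quad\text{for all channels }\Psi. \label{add}
\end{equation}

The two partial traces of a Stinespring dilation define complementary maps $\Phi$ and $\tilde\Phi$. Their outputs on a pure state have the same nonzero spectrum. From this Holevo \cite{H}, and independently King, Matsumoto, Nathanson and Ruskai \cite{KMNR}, deduced that (\ref{mult}) and (\ref{add}) pass from $\Phi$ to $\tilde\Phi$. Both relations hold for entanglement-breaking channels \cite{K1,S}, and hence for their complements, the Hadamard channels. The question we answer is whether results of this kind can be completed to a description of all channels satisfying (\ref{mult}).

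\begin{theorem}
Fix rational numbers $1<p_1\le p_2$, $K>1$ and $\varepsilon>0$. There is an algorithm which, given a Turing machine $T$, returns a rational channel $\Phi_T$ with the following properties.
\begin{enumerate}
\item[(i)] If $T$ does not halt, then $\Phi_T$ satisfies (\ref{mult}) for all $1\le p\le\infty$, and satisfies (\ref{add}).
\item[(ii)] If $T$ halts, then there is a channel $\Psi$ such that
\begin{equation*}
\nu_p(\Phi_T\otimes\Psi)\ge K\,\nu_p(\Phi_T)\,\nu_p(\Psi)\quad\text{for all }p\in[p_1,p_2].
\end{equation*}
\item[(iii)] $\Phi_T$ is antidegradable and lies within diamond distance $\varepsilon$ of an entanglement-breaking channel. The algorithm also returns a rational complement $\tilde\Phi_T$. It has properties (i) and (ii), is degradable, and lies within diamond distance $\varepsilon$ of a Hadamard channel.
\end{enumerate}
\end{theorem}

In particular, strong $p$-multiplicativity is undecidable for each real $1<p<\infty$. So is the property that (\ref{mult}) holds for all $p$, which is what Holevo's theorem establishes for Hadamard channels.

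\textbf{Remark.} Multiplicativity fails in general for every $p>1$ \cite{HW}, and so does (\ref{add}) \cite{Ha}. Positive results with an arbitrary partner have been obtained one class at a time. Examples for (\ref{mult}) are the depolarizing \cite{K2} and generalized amplitude damping \cite{Fa} channels. Relation (\ref{add}) was recently proved for all channels with a qubit input, or with output rank at most two on pure states \cite{ZW}. Strong additivity of the Holevo capacity is known for phase-covariant \cite{Wu} and low-noise \cite{ZF} channels. For general channels a weakened form of multiplicativity holds \cite{GYZ}. Theorem 1 concerns the whole class defined by (\ref{mult}), for which no complexity result seems to have been known. The undecidability results of \cite{BMZ,Q} concern an entanglement-assisted zero-error task and the regularized quantum capacity. Here each of the two channels is used once, and only the dimension of the partner is unbounded.

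The hardness comes from the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. We also use the random subspace and conjugate pair of Hayden and Winter \cite{HW} (see also \cite{ASW}), and direct sums as in \cite{FW}. The two new steps are Theorems 2 and 3. Theorem 3, in the Appendix, encodes the halting problem in the quantity
\begin{equation}
F_p(\Gamma)=\sup_{\Lambda}\frac{\|(\Gamma\otimes\Lambda)(\Omega_d)\|_p}{\nu_p(\Lambda)}, \label{F}
\end{equation}
where $\Gamma$ and $\Lambda\ne0$ are CP maps on $\M_d$ and the input is prescribed. This alone says nothing about (\ref{mult}), since another input may be better than $\Omega_d$. Theorem 2 removes this difficulty: it realizes $F_p(\Gamma)$, to any accuracy, as $\nu_p^*$ of a map whose $\nu_p$ is almost zero.

\bigskip
Three elementary facts will be used. First, $\nu_p(\Id\otimes\Psi)=\nu_p(\Psi)$ \cite{AHW}. Hence, for a state $\rho$ with first marginal $\rho_1$,
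\begin{equation}
\|(\Phi\otimes\Psi)(\rho)\|_p\le\nu_p(\Psi)\,\Tr\Phi(\rho_1). \label{id}
\end{equation}
In particular $\nu_p^*$ and $F_p$ are at most $1$ for trace nonincreasing maps. Second, define the direct sum $\bigoplus_j\Phi_j$ by $\rho\mapsto\bigoplus_j\Phi_j(P_j\rho P_j)$, where $P_j$ projects onto the $j$-th input space. The triangle inequality gives
\begin{equation}
\nu_p\Big(\bigoplus_j\Phi_j\Big)=\max_j\nu_p(\Phi_j),\qquad
\nu_p^*\Big(\bigoplus_j\Phi_j\Big)=\max_j\nu_p^*(\Phi_j). \label{sum}
\end{equation}
Third, a trace nonincreasing CP map $\Phi$ can be completed to the channel
\begin{equation*}
\Phi^{[M]}(\rho)=\Phi(\rho)\oplus[\Tr\rho-\Tr\Phi(\rho)]\,\omega_M .
\end{equation*}
Completion does not decrease $\nu_p(\Phi\otimes\Psi)$. By (\ref{id}) it increases $\nu_p(\Phi)$ and $\nu_p^*(\Phi)$ by at most $M^{-1/p'}$.

\begin{theorem}
Given a trace nonincreasing rational CP map $\Gamma$ on $\M_d$ and rational numbers $q>1$, $\eta>0$, one can compute a trace nonincreasing rational CP map $\Phi$ such that, for all $p\ge q$,
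\begin{equation}
\nu_p(\Phi)\le\eta,\qquad \nu_p^*(\Phi)\le F_p(\Gamma)+\eta. \label{up}
\end{equation}
Moreover, for each nonzero CP map $\Lambda$ on $\M_d$ there is a nonzero CP map $\Psi$ such that, for all $p\ge q$,
\begin{equation}
\frac{\nu_p(\Phi\otimes\Psi)}{\nu_p(\Psi)}\ge\frac{\|(\Gamma\otimes\Lambda)(\Omega_d)\|_p}{\nu_p(\Lambda)}-\eta. \label{low}
\end{equation}
\end{theorem}

\textit{Proof.} Choose $\lambda$, the reciprocal of a positive integer, with $16\lambda d\le\min(\eta,1)$. Choose a multiple $k_0$ of $\lambda^{-4}$ with $9\lambda^{-2}k_0^{-1/q'}\le\lambda^3$, and put $k=k_0d$. We look for an integer $N$ and an operator $V:\mathbb{C}^m\to\mathbb{C}^k\otimes\mathbb{C}^N$, where $m=\lambda^2kN$, such that
\begin{align}
\|(P\otimes I)V\|&<\sqrt{\Tr P/k}+\lambda+\lambda^2\quad\text{for all projections }P\in\M_k, \label{V1}\\
\|S-I\|&<\lambda,\quad\text{where }S=(\lambda^2N)^{-1}\mathrm{Tr}_{\mathbb{C}^N}VV^*. \label{V2}
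\end{align}
Let $V$ have independent centered complex Gaussian entries of variance $1/(kN)$, and let $N\to\infty$. For a fixed $P\neq0$, the operator $(P\otimes I)V$ is a Gaussian matrix of size $(N\Tr P)\times m$. Its norm therefore tends in probability to $\sqrt{\Tr P/k}+\lambda$ \cite{BS}. Since $k$ is fixed and $\|V\|\to1+\lambda$, a finite net of projections makes the convergence uniform in $P$. Also $S\to I$ by the law of large numbers. Thus (\ref{V1}) and (\ref{V2}) have a solution. They are open conditions, so some solution has entries in $\mathbb{Q}(i)$. For a given such $V$ they are decidable by Tarski's theorem \cite{Ta}, so a solution can be found by search.

Put $\Theta(\rho)=\mathrm{Tr}_{\mathbb{C}^N}V\rho V^*$, identify $\mathbb{C}^k$ with $\mathbb{C}^{k_0}\otimes\mathbb{C}^d$, and define
\begin{equation*}
\Phi=(1+2\lambda)^{-2}\,(\Id_{k_0}\otimes\Gamma)\circ\Theta .
\end{equation*}
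This map is trace nonincreasing, by (\ref{V1}) with $P=I$. We claim that for every CP map $\Lambda$ on $\M_d$ and every $p\ge q$,
\begin{equation}
\nu_p\big((\Id_{k_0}\otimes\Lambda)\circ\Theta\big)\le\lambda^2(1+9\lambda)\,\nu_p(\Lambda). \label{small}
\end{equation}
For a state $\rho$ write $\Theta(\rho)=\sigma'+\sigma''$, where $\sigma'$ contains the $\lambda^4k$ largest eigenvalues. By (\ref{V1}), $\Tr\sigma'\le\lambda^2(1+2\lambda)^2$. Each remaining eigenvalue is at most the mean of the largest ones, so $\sigma''\le9(\lambda^2k)^{-1}I$. Therefore
\begin{align*}
\|(\Id\otimes\Lambda)(\sigma')\|_p&\le\lambda^2(1+2\lambda)^2\nu_p(\Lambda),\\
\|(\Id\otimes\Lambda)(\sigma'')\|_p&\le\frac{9}{\lambda^2k}\,k_0^{1/p}\,d\,\nu_p(\Lambda)\le\lambda^3\nu_p(\Lambda).
\end{align*}
Adding these proves (\ref{small}). Taking $\Lambda=\Gamma$ gives $\nu_p(\Phi)\le10\lambda^2\le\eta$.

Next let $\Psi$ be any CP map, with input space $\mathcal{H}$, and let $\rho$ be a state on $\mathbb{C}^m\otimes\mathcal{H}$. Regard $X=(\Theta\otimes\Id)(\rho)$ as an operator on $\mathbb{C}^d\otimes(\mathbb{C}^{k_0}\otimes\mathcal{H})$. Applying (\ref{V1}) to $P=I_{k_0}\otimes|x\rangle\langle x|$ shows that the marginal of $X$ on $\mathbb{C}^d$ is at most $\alpha\omega_d$, where $\alpha=(1+2\lambda\sqrt d)^2$. By the Choi correspondence, $X=(\Id\otimes\Xi)(\Omega_d)$ for a CP map $\Xi$ with $\Tr\Xi(\sigma)\le\alpha$ for all states $\sigma$. The map $\Lambda=(\Id_{k_0}\otimes\Psi)\circ\Xi$ then has $\nu_p(\Lambda)\le\alpha\nu_p(\Psi)$, and
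\begin{equation*}
\|(\Phi\otimes\Psi)(\rho)\|_p\le\|(\Gamma\otimes\Lambda)(\Omega_d)\|_p\le\alpha F_p(\Gamma)\,\nu_p(\Psi).
\end{equation*}
Since $F_p(\Gamma)\le1$ and $\alpha\le1+8\lambda\sqrt d\le1+\eta$, this proves (\ref{up}).

Finally, given $\Lambda$, put $\Psi=(\Id_{k_0}\otimes\Lambda)\circ\bar\Theta$, where $\bar\Theta$ is built from the complex conjugate $\bar V$. This map is nonzero by (\ref{V2}), and (\ref{small}) applies to it because $\bar V$ also satisfies (\ref{V1}). Keeping only the component along $|\Omega_N\rangle$ in the trace over the two environments, we get
\begin{equation*}
(\Theta\otimes\bar\Theta)(\Omega_m)\ge|w\rangle\langle w|,\qquad
|w\rangle=\langle\Omega_N|(V\otimes\bar V)|\Omega_m\rangle=\lambda\,(S\otimes I)|\Omega_k\rangle .
\end{equation*}
By (\ref{V2}), $|w\rangle\langle w|$ is within $3\lambda^3$ in trace norm of $\lambda^2\Omega_k=\lambda^2\Omega_{k_0}\otimes\Omega_d$. By (\ref{id}), the map $\Id\otimes\Gamma\otimes\Id\otimes\Lambda$ sends this Hermitian difference to an operator of $p$-norm at most $3\lambda^3\nu_p(\Lambda)$. Let $f\le1$ be the quotient on the right of (\ref{low}). We obtain
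\begin{equation*}
\nu_p(\Phi\otimes\Psi)\ge(1+2\lambda)^{-2}\lambda^2(f-3\lambda)\,\nu_p(\Lambda).
\end{equation*}
Together with (\ref{small}), this bounds the left side of (\ref{low}) from below by $f-16\lambda\ge f-\eta$. $\square$

\bigskip
\textit{Proof of Theorem 1.} Fix rational numbers $1<q_1<p_1$ and $q_2>p_2$, and an integer $\kappa>8K+1$. Theorem 3 of the Appendix computes from $T$ a map $\Gamma$, an integer $L$ and a rational $0<b\le1$ with the following properties for $p\in[q_1,q_2]$. If $T$ halts, a single channel $\Lambda$ gives the quotient in (\ref{F}) the value $bL^{1/p}$. Otherwise $F_p(\Gamma)\le bL^{1/p}/\kappa$.

Apply Theorem 2 with $q=q_1$ and $\eta=b/\kappa$. Call the resulting map $\Phi_0$, and put $c=4b/\kappa<1$. For all $p\in[q_1,q_2]$ we have
\begin{align}
\nu_p(\Phi_0)&\le\tfrac12cL^{1/p}&&\text{in either case}, \label{a}\\
\nu_p^*(\Phi_0)&\le\tfrac12cL^{1/p}&&\text{if $T$ does not halt}, \label{b}\\
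\nu_p(\Phi_0\otimes\Psi)&\ge2KcL^{1/p}\nu_p(\Psi)&&\text{for one channel $\Psi$, if $T$ halts}. \label{c}
\end{align}
For the last line, Theorem 2 supplies a CP map with the constant $(\kappa-1)/4>2K$ in place of $2K$. Scale it to be trace nonincreasing and complete it to a channel. A sufficiently large completion changes its $\nu_p$ by a factor arbitrarily close to $1$, uniformly in $p\ge q_1$, which gives (\ref{c}).

We now add three constant channels, which will dominate $\Phi_0$ in three ranges of $p$ when $T$ does not halt. Since $1/q_2'>1/p_2'$, we can choose an integer $D$ and a rational $\beta$ with
\begin{equation*}
2D^{-1/q_2'}\le\beta\le cD^{-1/p_2'}.
\end{equation*}
Since $q_1'>p_1'$, we can then choose a rational $0<s\le\min\{1/2,\varepsilon^2/9,1/(cL)\}$ so small that some integer $r$ satisfies
\begin{equation*}
\big(D/(sc)\big)^{p_1'}\le r\le2^{-1/(q_1-1)}s^{-q_1'}.
\end{equation*}
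Lastly choose $M$ with $\mu:=M^{-1/q_1'}\le sc/(2D)$. All these choices are effective. Identify a positive operator with the CP map on $\M_1$ which prepares it, and set
\begin{gather*}
\Phi_1=(s\Phi_0\otimes\omega_D)^{[M]},\quad
\Phi_2=(scI_L\otimes\omega_D)^{[M]},\quad
\Phi_3=(s\beta)^{[M]},\quad \Phi_4=\omega_r,\\
\Phi_T=\Phi_1\oplus\Phi_2\oplus\Phi_3\oplus\Phi_4 .
\end{gather*}
The last three summands have one-dimensional inputs, so $\nu_p^*=\nu_p$ for them. Write $h_p=scL^{1/p}D^{-1/p'}$. Then $h_p\ge sc/D\ge2\mu$, and $M^{-1/p'}\le\mu$ for $p\ge q_1$.

Suppose that $T$ does not halt. By (\ref{sum}), it is enough to bound $\nu_p^*(\Phi_1)$ by $\nu_p$ of one of the other summands. For $q_1\le p\le q_2$, inequality (\ref{b}) gives
\begin{equation*}
\nu_p^*(\Phi_1)\le h_p/2+\mu\le h_p\le\nu_p(\Phi_2).
\end{equation*}
For $q_2\le p\le\infty$, the bound $\nu_p^*(\Phi_0)\le1$ gives
\begin{equation*}
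\nu_p^*(\Phi_1)\le sD^{-1/p'}+\mu\le2sD^{-1/q_2'}\le s\beta\le\nu_p(\Phi_3).
\end{equation*}
For $1\le p\le q_1$, take any CP map $\Psi$ and any joint state $\rho$, and put $u=s\Tr\Phi_0(\rho_1)\le s$. Applying (\ref{id}) to the two output blocks of $\Phi_1$ gives
\begin{equation*}
\|(\Phi_1\otimes\Psi)(\rho)\|_p^p\le\big[u^p+(1-u)^pM^{1-p}\big]\,\nu_p(\Psi)^p .
\end{equation*}
The function $p\mapsto r^{p-1}[u^p+(1-u)^pM^{1-p}]$ is convex and equals $1$ at $p=1$. At $p=q_1$ it is at most $2s^{q_1}r^{q_1-1}\le1$, because $M^{1-q_1}=\mu^{q_1}\le s^{q_1}$. It is therefore at most $1$ on the whole interval, which means that $\nu_p^*(\Phi_1)\le r^{-1/p'}=\nu_p(\Phi_4)$. This proves (\ref{mult}) for all $p$, and (\ref{add}) follows.

Suppose that $T$ halts, and let $p\in[p_1,p_2]$. Our choices give $s\beta\le h_p$ and $r^{-1/p'}\le sc/D\le h_p$. With (\ref{a}), this shows that every summand has $\nu_p\le h_p+\mu$, so that $\nu_p(\Phi_T)\le2h_p$. On the other hand, (\ref{c}) gives $\nu_p(\Phi_T\otimes\Psi)\ge2Kh_p\nu_p(\Psi)$. This proves (ii).

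For (iii), observe that
\begin{equation*}
\Phi_1(\rho)=(1-s)(\Tr\rho)\,\omega_M+s\,(\Phi_0\otimes\omega_D)^{[M]}(\rho).
\end{equation*}
Hence $\Phi_T=(1-s)\Phi'+s\Phi''$, where $\Phi''$ is a rational channel and $\Phi'$ is a direct sum of constant channels. The channel $\Phi'$ is entanglement-breaking and lies within distance $2s\le\varepsilon$ of $\Phi_T$.

Since $s\le1/2$, we can also write $\Phi_1(\rho)=\frac12[\Delta(\rho)+(\Tr\rho)\omega_M]$ with a channel $\Delta$. Both marginals of the channel $\rho\mapsto\frac12[\Delta(\rho)\otimes\omega_M+\omega_M\otimes\Delta(\rho)]$ equal $\Phi_1$. The constant summands obviously have such extensions too, and so does $\Phi_T$. Thus $\Phi_T$ is antidegradable, and its complement is degradable.

A rational CP map has a computable family of Kraus operators over $\mathbb{Q}(i)$: diagonalize its Choi matrix by congruence and write each diagonal entry as a sum of four rational squares. Take such families for $(1-s)\Phi'$ and $s\Phi''$. Their union gives a rational dilation $\sqrt{1-s}\,V'\oplus\sqrt s\,V''$ of $\Phi_T$, where $V'$ and $V''$ dilate $\Phi'$ and $\Phi''$. It is within $\sqrt{2s}$ of $V'\oplus0$. The corresponding complement $\tilde\Phi_T$ is therefore within $2\sqrt{2s}\le\varepsilon$ of a complement of $\Phi'$, which is a Hadamard channel. Properties (i) and (ii) pass to $\tilde\Phi_T$ by \cite{H}, with $\tilde\Psi$ as the partner in (ii). $\square$

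\begin{corollary}
(a) Let $1<p<\infty$. Every recursively enumerable set of strongly $p$-multiplicative rational channels omits infinitely many rational channels which satisfy (\ref{add}) and satisfy (\ref{mult}) for all exponents.

(b) For rational $1<p<\infty$, strong $p$-multiplicativity of rational channels is $\Pi_1^0$-complete. No computable function of $\Phi$ bounds the dimensions of the smallest partner violating (\ref{mult}), and no algorithm approximates $\nu_p^*(\Phi)$ within a constant factor.

(c) Strong $\infty$-multiplicativity of rational channels is decidable.
\end{corollary}

\textit{Proof.} Choose $p_1\le p\le p_2$. If (a) failed, then adding finitely many channels to the set would give a recursively enumerable set which contains $\Phi_T$ exactly when $T$ does not halt. This is impossible.

For rational $p$ the Schatten norm is semialgebraic. The existence of a violating partner of given dimensions is therefore decidable by Tarski's theorem; see \cite{WCP} for arguments of this type. So failure of (\ref{mult}) is recursively enumerable, and Theorem 1 gives completeness. A computable bound on the dimensions would decide the halting problem. So would an approximation of $\nu_p^*$ within a factor $C$, since $\nu_p(\Phi_T)$ is computable and we may take $K>C^2$.

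For (c), we have $\nu_\infty(\Phi\otimes\Psi)=\langle y|(\Phi\otimes\Psi)(|x\rangle\langle x|)|y\rangle$ for some unit vectors $x,y$. Compress the input and output of $\Psi$ to the Schmidt supports of $x$ and $y$. This keeps the expectation and does not increase $\nu_\infty(\Psi)$. It thus suffices to test partners with the same input and output dimensions as $\Phi$, and Tarski's theorem applies. $\square$

\bigskip
The dimensions of $\Phi_T$ grow with $T$, so part (iii) of Theorem 1 is compatible with results, such as \cite{ZF}, on neighbourhoods whose size depends on the dimension. Our argument does not show that the entropy relation (\ref{add}), taken by itself, is undecidable. It also does not treat the superadditivity of the convex closure of the output entropy considered in \cite{H}. The proof of (\ref{small}) needs $p>1$ to make the flat part of the spectrum negligible, and we leave both questions open.

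\bigskip
\textbf{Appendix}

\begin{theorem}
Fix rational numbers $1<q_1<q_2$ and an integer $\kappa>1$. From a Turing machine $T$ one can compute a trace nonincreasing rational CP map $\Gamma$ on some $\M_d$, a positive integer $L$ and a rational $0<b\le1$ with the following properties. If $T$ halts, there is a channel $\Lambda$ such that
\begin{equation*}
\|(\Gamma\otimes\Lambda)(\Omega_d)\|_p=bL^{1/p}\nu_p(\Lambda)\quad\text{for all }p\in[q_1,q_2].
\end{equation*}
If $T$ does not halt, then $F_p(\Gamma)\le bL^{1/p}/\kappa$ for all $p\in[q_1,q_2]$.
\end{theorem}

We use the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} in its synchronous form; see also \cite[Theorem 3.2]{MS}. From $T$ one can compute a two-player game with finite sets of questions and answers. Let $\mathcal{L}$ be the list of quadruples $(x,a,y,a')$ such that the questions $x,y$ are asked together with positive probability and the answers $a,a'$ lose. If $T$ halts, there are projective measurements $\{P^x_a\}_a$ in some $\M_N$ with $P^x_aP^y_{a'}=0$ for all quadruples in $\mathcal{L}$. If $T$ does not halt, every finite dimensional quantum strategy loses with probability at least $1/2$.

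We first turn the game into linear equations in unitaries. The idea that second moments of unitaries suffice for problems of this type goes back to Kirchberg \cite{Ki}; see also \cite{DJ}. Let $\tau$ be the normalized trace and put $|X|_2=\tau(X^*X)^{1/2}$.

\begin{lemma}
From $T$ one can compute nonzero vectors $c_1,\dots,c_R\in\mathbb{Z}[i]^n$ and a rational $\gamma>0$ with the following properties. If $T$ halts, there are unitary matrices $u_1,\dots,u_n$ with $\sum_jc_{rj}u_j=0$ for all $r$. If $T$ does not halt, then $\max_r|\sum_jc_{rj}u_j|_2>\gamma$ for all unitary matrices $u_j$ of any common size.
\end{lemma}

\textit{Proof.} Let $A$ be the number of answers, and put $\gamma=1/(17A^3)$. The unknowns are $u$, $s_{xa}$, $v_{xa}$, and $w_\ell$ for $\ell=(x,a,y,a')\in\mathcal{L}$. The equations are
\begin{equation*}
5v_{xa}=3u+4is_{xa},\qquad \sum_a(u-s_{xa})=2u,\qquad w_\ell=s_{xa}+s_{ya'}-u .
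\end{equation*}
If $T$ halts, take $u=I$ and $s_{xa}=I-2P^x_a$. The resulting $v_{xa}$ and $w_\ell$ are unitary.

Conversely, suppose that unitaries satisfy every equation within $\gamma$. After multiplying on the left by $u^*$, we may assume that $u=I$. For $s=s_{xa}$ the operator $z=3I+4is$ has $\|z\|\le7$ and $z^*z=25I+12i(s-s^*)$. The first equation gives $|z^*z-25I|_2\le12\gamma$, so $|s-s^*|_2\le\gamma$. Rounding the eigenvalues of $s$ to $\pm1$ gives a projection $P^x_a$ with $|s_{xa}-(I-2P^x_a)|_2\le\gamma$.

By the second equation, $S_x=\sum_aP^x_a$ satisfies $|S_x-I|_2\le A\gamma$. Projections $P,Q$ obey $|I-2P-2Q|_2^2=1+8\tau(PQ)$. The third equation thus gives $1+8\tau(P^x_aP^y_{a'})\le(1+3\gamma)^2$, so that $\tau(P^x_aP^y_{a'})\le2\gamma$ on $\mathcal{L}$.

Put $G_x=\max(S_x,1)^{-1/2}$ and $E^x_a=G_xP^x_aG_x$, and add $I-G_xS_xG_x\ge0$ to one of the $E^x_a$. This defines POVMs with $|E^x_a-P^x_a|_2\le3A\gamma$. Let the players measure these POVMs and their transposes on a maximally entangled state. Given their questions, each losing pair of answers has probability $\tau(E^x_aE^y_{a'})\le8A\gamma$. They lose with probability at most $8A^3\gamma<1/2$, and so $T$ halts. $\square$

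\bigskip
\textit{Proof of Theorem 3.} Let $\mathbb{C}^{d_0}$, with $d_0=2n+2R$, be the orthogonal sum of the following \textit{blocks}: $\mathcal{E}$ with orthonormal basis $e_1,\dots,e_n$; $\mathcal{F}$ with basis $f_1,\dots,f_n$; and $\mathcal{G}_r$ with basis $g_r,g_r'$, for $1\le r\le R$. A block $B$ has projection $P_B$, dimension $d_B$, and maximally entangled state $\Omega_B$ on $B\otimes B$. Put
\begin{equation*}
\xi=n^{-1/2}\sum_je_j,\qquad \xi_r=|c_r|^{-1}\sum_jc_{rj}f_j .
\end{equation*}
Call the pairs $(e_j,f_j)$, $(g_r,\xi)$ and $(g_r',\xi_r)$ \textit{linked}. Let $L_0\le2d_0$ be the total number of blocks and linked pairs. Define a rational CP map by
\begin{equation*}
\Gamma_0(X)=\bigoplus_B\frac{d_0}{d_B}P_BXP_B\ \oplus\bigoplus_{(x,y)\text{ linked}}\frac{d_0}{2}\big(\langle\bar x|X|\bar x\rangle+\langle\bar y|X|\bar y\rangle\big).
\end{equation*}
For a CP map $\Lambda$ on $\M_{d_0}$ write $\Lambda_x=\Lambda(|x\rangle\langle x|)$. Then
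\begin{equation}
(\Gamma_0\otimes\Lambda)(\Omega_{d_0})=\bigoplus_B(\Id\otimes\Lambda)(\Omega_B)\ \oplus\bigoplus_{(x,y)\text{ linked}}\frac{\Lambda_x+\Lambda_y}{2}. \label{tests}
\end{equation}
Each of these $L_0$ summands has $p$-norm at most $\nu_p(\Lambda)$.

Suppose that $T$ halts, and let $u_j\in\M_N$ be the unitaries of Lemma 1. Define maps $W_B:B\otimes\mathbb{C}^N\to\mathcal{E}\otimes\mathbb{C}^N$ by letting $W_{\mathcal{E}}$ be the identity and
\begin{gather*}
W_{\mathcal{F}}(f_j\otimes\varphi)=e_j\otimes u_j\varphi,\\
W_{\mathcal{G}_r}(g_r\otimes\varphi)=\xi\otimes\varphi,\qquad
W_{\mathcal{G}_r}(g_r'\otimes\varphi)=W_{\mathcal{F}}(\xi_r\otimes\varphi).
\end{gather*}
All of them are isometries. For $W_{\mathcal{G}_r}$ this is exactly the equation $\sum_jc_{rj}u_j=0$. The channel
\begin{equation}
\Lambda_0(X)=\sum_BW_B(P_BXP_B\otimes\omega_N)W_B^* \label{honest}
\end{equation}
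has $\nu_p(\Lambda_0)=N^{-1/p'}$, and it gives equal outputs on linked vectors. Hence, for $\Lambda=\Lambda_0$, every summand in (\ref{tests}) has norm $N^{-1/p'}$, and
\begin{equation}
\|(\Gamma_0\otimes\Lambda_0)(\Omega_{d_0})\|_p=L_0^{1/p}N^{-1/p'}. \label{value}
\end{equation}

For the converse, let $p\in[q_1,q_2]$ and $0<\delta\le1/2$. Suppose that $\nu_p(\Lambda)=1$ and that the $p$-th power of the norm of (\ref{tests}) is at least $L_0-\delta$. Then the $p$-th power of the norm of each summand is at least $1-\delta$. We shall extract unitaries which nearly solve the equations. The letter $\vartheta$ stands for a quantity bounded by $(Cd_0)^C\delta^{1/C}$, where $C$ depends only on $q_1,q_2$ and may change from line to line. In particular $\vartheta$ does not depend on the output or environment dimension of $\Lambda$.

We first show that $\Lambda$ is close to the form (\ref{honest}). The Schatten classes are uniformly convex \cite{BCL}: if $\|X\|_p,\|Y\|_p\le1$, then
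\begin{equation*}
\|(X+Y)/2\|_p\le1-C^{-1}\|X-Y\|_p^{\max(2,q_2)}.
\end{equation*}
Consequently, suppose that at most $d_0$ operators $X_i$ in the unit ball have a mean $X$ with $\|X\|_p\ge1-\delta$. A norming functional of $X$ has real part at least $1-d_0\delta$ on each $X_i$, and so $\|X_i-X\|_p\le\vartheta$. Applied to a linked pair, this gives
\begin{equation}
\|\Lambda_x-\Lambda_y\|_p\le\vartheta. \label{link}
\end{equation}

For the blocks we pass to the complementary map. Let $Y(x)$ be the matrix with columns $V_\alpha x$, where the $V_\alpha$ are Kraus operators of $\Lambda$. Then $Y$ is linear in $x$, and $\Lambda(|x\rangle\langle y|)=Y(x)Y(y)^*$. For any orthonormal basis $\{x_i\}$ of a block $B$, the operator $(\Id\otimes\Lambda)(\Omega_B)$ has the same nonzero spectrum as
\begin{equation*}
\sigma_B=d_B^{-1}\sum_iY(x_i)^*Y(x_i).
\end{equation*}
This operator does not depend on the basis, and $1-\delta\le\Tr\sigma_B^p\le1$. Since $\|Y(x)^*Y(x)\|_p=\|\Lambda_x\|_p\le1$, uniform convexity gives $\|Y(x)^*Y(x)-\sigma_B\|_p\le\vartheta$ for every unit vector $x\in B$. By polarization, the operator $Z_B(x\otimes\varphi)=Y(x)\varphi$ satisfies
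\begin{equation*}
\|Z_B^*Z_B-I_B\otimes\sigma_B\|_p\le\vartheta .
\end{equation*}
Enlarge the output space if necessary, and write $Z_B=W_B|Z_B|$ with an isometry $W_B$. Positive operators satisfy $\|X^{1/2}-Y^{1/2}\|_{2p}^2\le\|X-Y\|_p$ \cite[Theorem X.1.3]{B}. Hence $\|Z_B-W_B(I_B\otimes\sigma_B^{1/2})\|_{2p}\le\vartheta$. For a unit vector $x\in B$ put
\begin{equation*}
S_x=W_B(|x\rangle\langle x|\otimes\sigma_B)W_B^*.
\end{equation*}
H\"older's inequality gives $\|\Lambda_x-S_x\|_p\le\vartheta$. By (\ref{link}), $\|S_x-S_y\|_p\le\vartheta$ for linked $x,y$.

Next we replace the $\sigma_B$ by projections, using Connes' joint distribution argument \cite{Co}, as is done for games in \cite{Vi}. Let $S,S'\ge0$ have $p$-norm at most $1$ and eigenvalues $a_i,b_j$. Let $m_{ij}$ be the squared overlaps of their eigenvectors, and let $\chi_t$ be the indicator function of $(t,\infty)$. Then
\begin{equation*}
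\int_0^\infty\|\chi_t(S^p)-\chi_t(S'^p)\|_2^2\,dt=\sum_{i,j}m_{ij}|a_i^p-b_j^p|
\le2\Big[\sum_{i,j}m_{ij}(a_i^{p/2}-b_j^{p/2})^2\Big]^{1/2}.
\end{equation*}
The Cauchy--Schwarz inequality, applied to the integral of $t^{p/2-1}$ between two points $a,b\ge0$, gives $(a^{p/2}-b^{p/2})^2\le\frac14pp'(a-b)(a^{p-1}-b^{p-1})$. The sum in brackets is therefore at most
\begin{equation*}
\tfrac14pp'\,\Tr(S-S')(S^{p-1}-S'^{p-1})\le\tfrac12pp'\|S-S'\|_p .
\end{equation*}
Put $Q_B=\chi_t(\sigma_B^p)$ and
\begin{equation*}
\Pi_x=\chi_t(S_x^p)=W_B(|x\rangle\langle x|\otimes Q_B)W_B^*.
\end{equation*}
The sum of $\|\Pi_x-\Pi_y\|_2^2$ over linked pairs has integral at most $\vartheta$, while $\int_0^\infty\Tr Q_{\mathcal{E}}\,dt=\Tr\sigma_{\mathcal{E}}^p\ge1/2$. So we can fix $t>0$ and a number $\theta\le\vartheta$ such that $N:=\Tr Q_{\mathcal{E}}\ge1$ and
\begin{equation}
\|\Pi_x-\Pi_y\|_2\le\theta\sqrt N\quad\text{for all linked }x,y. \label{proj}
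\end{equation}

For $x\in B$ define $J_x\varphi=W_B(x\otimes\varphi)$ on the range of $Q_B$. It is linear in $x$ within the block. For a unit vector $x$ it is an isometry, and $J_xJ_x^*=\Pi_x$. Put $N'=\Tr Q_{\mathcal{F}}$ and $v_j=J_{e_j}^*J_{f_j}$. This is an $N\times N'$ contraction, and
\begin{equation*}
N+N'-2\|v_j\|_2^2=\|\Pi_{e_j}-\Pi_{f_j}\|_2^2\le\theta^2N .
\end{equation*}
Pad $v_j$ with zeros to a square matrix of size $\max(N,N')$, and let $u_j$ be a unitary polar factor of it. Since $\|v_j\|_2^2\le\min(N,N')$,
\begin{equation*}
\|u_j-v_j\|_2^2\le\max(N,N')-\|v_j\|_2^2\le\theta^2N .
\end{equation*}
We have $\Pi_{e_i}\Pi_{e_j}=0$ for $i\ne j$, and $\Pi_{g_r}\Pi_{g_r'}=0$. Hence (\ref{proj}) gives
\begin{equation*}
\|J_{e_i}^*J_{f_j}\|_2\le\theta\sqrt N\quad(i\ne j),\qquad
\|J_\xi^*J_{\xi_r}\|_2\le2\theta\sqrt N .
\end{equation*}
Expanding $\sqrt n\,|c_r|\,J_\xi^*J_{\xi_r}=\sum_{i,j}c_{rj}J_{e_i}^*J_{f_j}$, we conclude that
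\begin{equation*}
\Big|\sum_jc_{rj}u_j\Big|_2\le|c_r|\,(2\sqrt n+n^2)\,\theta\quad\text{for all }r .
\end{equation*}
The final constant $C$ depends only on $q_1,q_2$, so it can be built into the algorithm. We can therefore compute a rational $\delta>0$ for which all these bounds are at most $\gamma$. By Lemma 1, if $T$ does not halt, then
\begin{equation}
F_p(\Gamma_0)^p\le L_0-\delta\quad\text{for all }p\in[q_1,q_2]. \label{gap}
\end{equation}

It remains to amplify this gap. For CP maps $\Gamma'$ on $\M_{d'}$ and $\Gamma''$ on $\M_{d''}$ we have
\begin{equation*}
F_p(\Gamma'\otimes\Gamma'')\le F_p(\Gamma')F_p(\Gamma'').
\end{equation*}
Indeed, given $\Lambda$ on $\M_{d'}\otimes\M_{d''}$, the CP map $\Lambda'(X)=(\Gamma''\otimes\Lambda(X\otimes\cdot\,))(\Omega_{d''})$ has $\nu_p(\Lambda')\le F_p(\Gamma'')\nu_p(\Lambda)$. The output of $\Gamma'\otimes\Gamma''\otimes\Lambda$ on $\Omega_{d'd''}$ equals $(\Gamma'\otimes\Lambda')(\Omega_{d'})$, and the inequality follows.

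Choose $m$ with $(1-\delta/L_0)^{m/q_2}\le1/\kappa$, and put
\begin{equation*}
b=(d_0L_0)^{-m},\qquad \Gamma=b\,\Gamma_0^{\otimes m},\qquad L=L_0^m .
\end{equation*}
The map $\Gamma$ is rational and trace nonincreasing. If $T$ does not halt, (\ref{gap}) gives $F_p(\Gamma)\le bL^{1/p}/\kappa$. If $T$ halts, take $\Lambda=\Lambda_0^{\otimes m}$. This channel again has the form (\ref{honest}), with $\omega_N^{\otimes m}$ in place of $\omega_N$. So $\nu_p(\Lambda)=\nu_p(\Lambda_0)^m$, and (\ref{value}) gives the required equality. $\square$

\end{document}
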